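# Inverse Scattering for Crossed Gratings from Ellipsometric Data

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the inverse problem of ellipsometry for the full Maxwell system in a doubly periodic dielectric layer on a flat conductor. The data record only how specular reflection changes the polarization of a plane wave, on an arbitrarily small open set of frequencies and directions. We prove that they determine the static permittivity of every smooth crossed grating up to a horizontal translation, except possibly inside unpatterned films buried below the pattern. The material may be dispersive and absorbing, and no smallness or genericity is assumed. As a consequence, the familiar identity between the two cross-polarized reflection coefficients forces the grating to have a half-turn symmetry.

## §0. Introduction

Write $x=(y,z)\in\mathbb R^2\times(0,\infty)$. Time-harmonic fields in a nonmagnetic dielectric lying on a perfect conductor satisfy
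$$\nabla\times E=ikH,\qquad \nabla\times H=-ik\epsilon E,\qquad E_1=E_2=0\ \text{ on }z=0.\tag{1}$$
We take the permittivity $\epsilon$ periodic in $y$ with respect to a lattice $\Gamma$, and equal to $1$ for $z\ge T$. A grating of this kind is *lamellar* if it is constant in some horizontal direction, and *crossed* otherwise.

Uniqueness theorems for gratings usually assume that the complex amplitudes of all diffraction orders are known. The standard optical measurement, ellipsometry, gives much less. It observes only the specular order, which is the only propagating one when the period is small. It records neither the absolute phase nor the intensity of that order, but only its polarization as a function of the incident polarization. Thus it gives the $2\times2$ specular reflection matrix, the Jones matrix, up to an unknown scalar factor.

These data do not change when the grating is translated horizontally. Hence the inverse problem is a nonlinear phase problem, and the data cannot determine the Dirichlet-to-Neumann map. For scalar waves reciprocity creates a second ambiguity, since a grating and its image under the half-turn $y\mapsto-y$ have the same specular coefficient. We solve the phase problem for crossed gratings, and show that polarization always removes the second ambiguity.

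Our starting point is the paper of Eskin, Ralston and Yamamoto [ERY]. They determined a lamellar dielectric grating from the complex amplitudes of all propagating modes at all frequencies, reaching the evanescent modes by analytic continuation. For doubly periodic structures there are uniqueness theorems for conducting profiles ([BZZ], [YZ]), for a layer on a conductor whose index depends on one variable ([HYZ]), and for a scalar index independent of the height ([CH], which has further references). These use the whole field on a plane. Phaseless near-field data for profiles are treated in [XHZZ]. Results on the Calderón problem, from [SU] to the recent [O], use a full or local Dirichlet-to-Neumann map. In optics, Li [Li] deduced from reciprocity an identity between the cross-polarized coefficients of a symmetric grating, and cross-polarization is used to detect asymmetry in lithography ([N]). We know of no published uniqueness theorem for a general dielectric grating from ellipsometric data, and no published converse to that identity.

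## §1. Statement of results

We allow the permittivity $\epsilon(x,k)$ to depend on the frequency, and make the following assumptions.

(a) $\epsilon$ is $\Gamma$-periodic in $y$, vanishes nowhere, and equals $1$ for $z\ge T$.

(b) As a function of $k$ with values in $C^1$, $\epsilon$ is continuous in $\operatorname{Im}k\ge0$, and holomorphic in $\operatorname{Im}k>0$ and in a neighborhood of $k=0$.

(c) The static permittivity $\gamma(x)=\epsilon(x,0)$ is positive, and $C^\infty$ up to $z=0$.

Condition (b) expresses causality for an insulator. It holds when $\epsilon$ is independent of $k$, and for the Debye and damped Lorentz models. The word "crossed" will always refer to $\gamma$.

Let $\Gamma^*=\{a\in\mathbb R^2:a\cdot\Gamma\subset2\pi\mathbb Z\}$. For $\alpha\in\mathbb R^2\setminus\Gamma^*$ set $\kappa_a=(|\alpha+a|^2-k^2)^{1/2}$, with positive real part when $\operatorname{Im}k>0$ or $|k|$ is small. For other real $k$ take the limit from above. When $|\alpha|<k$, an incident plane wave has vertical components
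$$(E_3,H_3)=c\,e^{i\alpha\cdot y+\kappa_0z},\qquad c\in\mathbb C^2.$$
Up to signs and a common factor, $c_1$ and $c_2$ are its $p$ and $s$ amplitudes. We seek a solution of (1) such that $e^{-i\alpha\cdot y}(E,H)$ is periodic and, for $z>T$,
$$(E_3,H_3)=c\,e^{i\alpha\cdot y+\kappa_0z}+\sum_{a\in\Gamma^*}r_a\,e^{i(\alpha+a)\cdot y-\kappa_az}.$$
There is exactly one such solution for an open dense set of pairs $(k,\alpha)$, which we call regular (see §2). The **Jones matrix** is defined by $r_0=J(k,\alpha)c$.

Let $P$ be the set of heights $z>0$ at which $\gamma(\cdot,z)$ is not constant, and let $z_0=\sup P$. A **buried film** is a component of $(0,z_0)\setminus\overline P$.

**Theorem 1.** *Let $\epsilon$ and $\tilde\epsilon$ satisfy (a)–(c), and let $\epsilon$ be crossed. Suppose that $\tilde J(k,\alpha)$ is a scalar multiple of $J(k,\alpha)$ at all pairs, regular for both gratings, in some nonempty open subset of $\{|\alpha|<k\}$. Then, after one horizontal translation of $\tilde\epsilon$,*
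$$\tilde\gamma(y,z)=\gamma(y,z)\quad\text{whenever } z\in\overline P\text{ or }z\ge z_0.$$
*In particular, $\tilde\gamma\equiv\gamma$ if $\gamma$ has no buried film. Equality also holds in each buried film on which $\gamma$ is constant, provided, if that film touches the conductor, that $\partial_z\tilde\gamma=0$ on $z=0$.*

The scalar factor may depend on $(k,\alpha)$ in any way, and the open set may consist of frequencies at which only the specular order propagates. If the material is nondispersive, or its dispersion law is known, $\gamma$ determines $\epsilon$.

A grating invariant under a half-turn about a vertical axis satisfies $J_{12}=-J_{21}$. This is Li's identity in our basis. Theorem 1 gives the converse, with no condition on films.

**Corollary 1.** *If $\epsilon$ is crossed and $J_{12}=-J_{21}$ on a nonempty open set of regular pairs, then $\gamma(y_0-y,z)=\gamma(y,z)$ for some $y_0\in\mathbb R^2$.*

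We do not settle lamellar gratings, discontinuous permittivities, or the profile of a graded buried film. The proof gives no stability estimate.

The argument has four steps. In §2 we continue the data to $k=0$, where the $s$ wave does not see the dielectric. This eliminates the unknown factor. In §3 we continue in $\alpha$ around the branch points of the $\kappa_a$, and obtain every principal minor of an infinite scattering matrix. In §4 a theorem of Loewy gives that matrix up to diagonal similarity and transposition. In §5 two terms of an expansion at large complex $\alpha$ show that the similarity is a translation, and the cross-polarized data exclude the transposition.

Three ingredients are borrowed: the electrostatic limit of an inverse Maxwell problem (cf. [La]), the finite rank jump of a resolvent between sheets (cf. [C]), and the complex quasimomenta of Thomas [T].

## §2. Reduction to an Electrostatic Problem

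Let $G$ be the outgoing inverse of $-\Delta-k^2$ on $\alpha$-quasiperiodic functions with the Dirichlet condition on $z=0$. On the Fourier mode $e^{i(\alpha+a)\cdot y}$ its kernel is
$$g_a(z,z')=\frac{e^{-\kappa_a|z-z'|}-e^{-\kappa_a(z+z')}}{2\kappa_a}.\tag{2}$$
Let $\mathbf G$ act on vector fields as $G$ on the horizontal components and as the corresponding Neumann operator on the vertical one. Then $\nabla\cdot\mathbf GF=G\,\nabla\cdot F$.

Put $m=\epsilon-1$, and let $E^0$ be the total field for the bare conductor. As in [CK, Ch. 9], we use the integral equation
$$E=E^0+k^2\mathbf G(mE)+\nabla G(E\cdot\nabla\epsilon/\epsilon).\tag{3}$$
A solution of the scattering problem satisfies $\nabla\cdot(mE)=-\nabla\cdot E=E\cdot\nabla\epsilon/\epsilon$. Therefore the difference of the two sides of (3) is an outgoing, divergence free vacuum field with zero tangential trace, and it vanishes when all $\kappa_a\ne0$. Conversely, (3) implies that $\chi=\nabla\cdot E+E\cdot\nabla\epsilon/\epsilon$ satisfies
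$$\chi=k^2G(m\chi),\tag{4}$$
and (3) with $\chi=0$ gives (1). We call $(k,\alpha)$ **regular** if no $\kappa_a$ vanishes and (3) and (4) are uniquely solvable in $L^2$ of a period cell of the layer.

**Lemma 0.** *The regular pairs are open and dense. For fixed $\alpha\notin\Gamma^*$, $J$ at regular $k$ is the continuous boundary value of a function meromorphic in $\{\operatorname{Im}k>0\}\cup\{|k|<\delta\}$, for some $\delta>0$.*

Proof: The operators in (3) and (4) are compact and holomorphic in $k$ in that region. They are continuous in $(k,\alpha)$ up to real $k$ where no $\kappa_a$ vanishes.

At $k=0$ equation (4) is trivial. A solution of the homogeneous equation (3) is then $\nabla\phi$, where $\nabla\cdot\gamma\nabla\phi=0$, $\phi=0$ on $z=0$, and $\phi$ decays exponentially. Integration by parts gives $\phi=0$. Thus the analytic Fredholm theorem applies.

Near a real $k$, invertibility is equivalent to the nonvanishing of a finite determinant which is holomorphic above the axis and continuous up to it. That determinant cannot vanish on an interval. ∎

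From now on we use
$$\nu=\sqrt\gamma,\qquad q=\Delta\nu/\nu,\qquad a\wedge b=a_1b_2-a_2b_1.$$
Let $h=e^{i\alpha\cdot y}\sinh\kappa_0z$, and let $\ell_0(u)$ be the integral over $0<z<T$ of $\sinh\kappa_0z$ times the coefficient of $e^{i\alpha\cdot y}$ in $u$. At $k=0$ the substitution $\psi=\nu\phi$ turns $\nabla\cdot\gamma\nabla\phi=0$ into $\Delta\psi=q\psi$. Hence $I+Gq$ is invertible there, and we define, at $k=0$,
$$\psi=(I+Gq)^{-1}h,\qquad t(\alpha)=\ell_0(q\psi),\qquad n(\alpha)=\ell_0\big((\alpha\wedge\nabla_y\nu)\psi\big).$$

**Lemma 1.** *Under the hypotheses of Theorem 1, $\tilde t=t$ and $\tilde n=n$ on a nonempty open set of real $\alpha$.*

Proof: For the two polarizations take
$$E^0_p=\nabla h+k^2\kappa_0^{-1}e^{i\alpha\cdot y}\cosh(\kappa_0z)\,e_3,\qquad E^0_s=(\partial_2h,-\partial_1h,0).$$
Their incident amplitudes are $c=(|\alpha|^2/2\kappa_0,\,0)$ and $c=(0,\,|\alpha|^2/2ik)$. In both cases the solution of (3) is holomorphic at $k=0$, and (3) gives
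$$H_3-H_3^0=-ik\,\big(\partial_1G(mE_2)-\partial_2G(mE_1)\big).\tag{5}$$
For the $s$ wave this shows that $J_{22}=-1+O(k^2)$.

For the $p$ wave, $E=\nabla(\psi/\nu)$ at $k=0$. The specular mode of $\psi$ in $z>T$ is $\sinh\kappa_0z-\kappa_0^{-1}te^{-\kappa_0z}$. Moreover,
$$\partial_1(mE_2)-\partial_2(mE_1)=2\partial_2(\psi\,\partial_1\nu)-2\partial_1(\psi\,\partial_2\nu)$$
at $k=0$. Consequently
$$J_{11}=1+\frac{2t}{|\alpha|}+O(k),\qquad J_{21}=-\frac{4kn}{|\alpha|^2}+O(k^2).$$

For each $\alpha$ in an open set, the identities $\tilde J_{11}J_{22}=J_{11}\tilde J_{22}$ and $\tilde J_{21}J_{22}=J_{21}\tilde J_{22}$ hold on an interval of regular $k$. By Lemma 0 they hold near $k=0$. Their leading terms give the lemma. ∎

## §3. Determination of the Principal Minors

We now keep $k=0$, remove the factor $e^{i\alpha\cdot y}$, and work in $L^2(\mathbb R^2/\Gamma\times(0,T))$. For a periodic function $u$, $u_a(z)$ denotes the coefficient of $e^{ia\cdot y}$.

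Let $\Omega$ be the set of $\alpha\in\mathbb C^2$ with $(\alpha+a)\cdot(\alpha+a)\ne0$ for all $a\in\Gamma^*$. Let $\mathcal R$ consist of all $(\alpha,(\kappa_a)_{a\in\Gamma^*})$ such that
$$\alpha\in\Omega,\qquad\kappa_a^2=(\alpha+a)\cdot(\alpha+a),\qquad\operatorname{Re}\kappa_a>0\ \text{ for all but finitely many }a.$$
This is a covering of $\Omega$. In the coordinates $\alpha_1\pm i\alpha_2$, $\Omega$ is the product of two planes, each with a lattice removed. A small loop around $\alpha_1+i\alpha_2=-(a_1+ia_2)$ changes the sign of $\kappa_a$ and of no other root. Therefore $\mathcal R$ is connected, and its meromorphic functions form a field $\mathbb F$.

Formula (2) defines a holomorphic family $G$ of compact operators on $\mathcal R$. Since $I+Gq$ is invertible at some points, its inverse is meromorphic. Set
$$h_b=e^{ib\cdot y}\sinh\kappa_bz,\qquad\psi^b=(I+Gq)^{-1}h_b,\qquad\ell_a(u)=\int_0^Tu_a(z)\sinh\kappa_az\,dz,$$
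and define elements of $\mathbb F$ by
$$t_{ab}=\ell_a(q\psi^b),\qquad n_b=\ell_0\big((\alpha\wedge\nabla_y\nu)\psi^b\big).$$
With an indeterminate $w$ we form the matrices
$$S_{ab}=\tfrac12\kappa_a\delta_{ab}+t_{ab},\qquad S^w_{ab}=S_{ab}+w\,\delta_{a0}\,n_b.$$
Lemma 1 says that $\tilde S^w_{00}=S^w_{00}$ on all of $\mathcal R$.

We will use three symmetries.

* The automorphism $(\alpha,(\kappa_a))\mapsto(\alpha+c,(\kappa_{a+c}))$ of $\mathcal R$, $c\in\Gamma^*$, carries $S_{ab}$ to $S_{a+c,b+c}$.
* A horizontal translation of $\gamma$ conjugates $S^w$ by a diagonal matrix.
* The half-turn $\gamma^\vee(y,z)=\gamma(-y,z)$ has $S^\vee_{ab}=S_{ba}$. Indeed, for the bilinear form $\sum_a\int u_av_a\,dz$, the operator $G$ is symmetric and the transpose of $q$ is $q^\vee$.

Next we compute these matrices for large complex $\alpha$. Call a real unit vector $\omega$ *rational* if $\omega\cdot\Gamma^*=d\mathbb Z$ for some $d>0$. Such vectors are dense in the circle. Take
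$$\alpha=\sigma\omega,\qquad\sigma=d/2+i\tau,\qquad\tau\to+\infty.$$
Then $\kappa_a^2=(\sigma+a\cdot\omega)^2+(a\wedge\omega)^2$ has imaginary part of modulus at least $d\tau$. Choose all $\kappa_a$ with positive real part. Treating $|a|\le\tau/4$ and $|a|>\tau/4$ separately, we find
$$|g_a(z,z')|\le|\kappa_a|^{-1}\le C\min\big(\tau^{-1/2},\,(1+|a|)/\tau\big).\tag{6}$$
Let $\eta_a$ be the sign of $d/2+a\cdot\omega$. For fixed $a$,
$$\lambda_a:=\eta_a\kappa_a=\sigma+a\cdot\omega+\frac{(a\wedge\omega)^2}{2\sigma}+O(\tau^{-2}).\tag{7}$$

Let $p$ be smooth and periodic, with $p=0$ for $z\ge T$. We extend $p$ and $q$ evenly in $z$, and put
$$\hat p_l(s)=\int_0^Tp_l(z)\cosh sz\,dz,\qquad B_{ab}(p)=-2\eta_a\eta_b\,\ell_a(p\psi^b).$$

**Lemma 2.** *For fixed $a,b$ and $l=a-b$,*
$$B_{ab}(p)=\hat p_l(\lambda_a-\lambda_b)-\frac1{4\sigma}\sum_{j\in\Gamma^*}K_j^{\eta_{b+j}}+o(1/\tau),\tag{8}$$
*where the series converges absolutely, and*
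$$K_j^{\eta}=\eta\iint_{\eta(z-z')>0}p_{l-j}(z)\,q_j(z')\,e^{((l-j)\cdot\omega)z+(j\cdot\omega)z'}\,dz\,dz'.$$

Proof: By (6), $\|G\|=O(\tau^{-1/2})$. The function $h_b$ stays bounded, and the Fourier coefficients of $p$ and $q$ decrease rapidly. So (6) also shows that the vector $Gqh_b$ and the functional $u\mapsto\ell_a(pGu)$ have norms $O(1/\tau)$. Since
$$\psi^b=h_b-Gqh_b+Gq(I+Gq)^{-1}Gqh_b,$$
we have $\ell_a(p\psi^b)=\ell_a(ph_b)-\ell_a(pGqh_b)+O(\tau^{-2})$.

The first term contributes $\hat p_l(\lambda_a-\lambda_b)-\hat p_l(\lambda_a+\lambda_b)$ to $B_{ab}(p)$. Two integrations by parts give $\hat p_l(\lambda_a+\lambda_b)=O(\tau^{-2})$.

In the second term write $c=b+j$ for the intermediate mode. Using (2), the even extensions and the symmetry $(z,z')\mapsto(-z,-z')$, we find that this mode contributes
$$\frac{\eta_c}{\lambda_c}\iint_{\eta_c(z-z')>0}p_{l-j}(z)\,q_j(z')\sinh(\lambda_az)\sinh(\lambda_bz')\,e^{-\lambda_c(z-z')}\,dz\,dz'.$$
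Expand the hyperbolic sines. By (7), only the term $-\frac14e^{\lambda_az-\lambda_bz'}$ gives a nonoscillating integrand. The other three integrals tend to zero by the Riemann–Lebesgue lemma. Thus $\sigma$ times the contribution tends to $-\frac14K_j^{\eta_c}$. By (6) it is bounded by $C(1+|j|)\|p_{l-j}\|_\infty\|q_j\|_\infty$, so we may sum over $j$. ∎

Write $B_{ab}=B_{ab}(q)=-2\eta_a\eta_bt_{ab}$. Lemma 2 gives
$$B_{ab}\to M_{a-b}(\omega),\qquad M_l(\omega):=\hat q_l(l\cdot\omega).\tag{9}$$
Since $q$ is real, $M_{-l}=\overline{M_l}$ for real $\omega$.

**Lemma 3.** *All corresponding finite principal minors of $S^w$ and $\tilde S^w$ are equal.*

Proof: Let $F\subset\Gamma^*\setminus\{0\}$ be finite, and let $S[F]$ be the principal submatrix indexed by $F$. Let $\iota_F$ be the automorphism of $\mathcal R$ which changes the signs of the $\kappa_a$ with $a\in F$. By (2) it replaces $G$ by
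$$G+\sum_{a\in F}\frac2{\kappa_a}\,h_a\,\ell_a.$$
Hence it replaces $\psi^0$ by $\psi^0-\sum_{b\in F}c_b\psi^b$, where $\sum_{b\in F}S_{ab}c_b=S_{a0}$ for $a\in F$. If $\det S[F]\not\equiv0$, the Schur complement formula gives
$$S^w_{00}\circ\iota_F=\frac{\det S^w[F\cup\{0\}]}{\det S[F]}.\tag{10}$$

The left side is the same for both gratings. At $w=0$ it is not identically zero, because $S_{00}=\sigma/2+O(1)$ by (9). Every nonempty finite set is a translate of one containing $0$. Induction on the size of the set now shows that the principal minors of $S$ and $\tilde S$ are equal and nonzero in $\mathbb F$. Then (10) gives the statement for $S^w$. ∎

The minors of orders one and two, together with (9), show that $\tilde M_0=M_0$ and $|\tilde M_l|=|M_l|$. In particular, the symmetric set
$$\Sigma=\{l\in\Gamma^*\setminus\{0\}:q_l\not\equiv0\}$$
is the same for both gratings. Let $L$ be the group it generates.

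A horizontal translation which preserves $q$ also preserves $\nu$. This follows from unique continuation for $\Delta u=qu$, since $\nu=1$ for $z>T$. Hence $\nu_l=\tilde\nu_l=0$ for $l\notin L$. As $\gamma$ is crossed, $L$ has rank two.

## §4. Determination of the Scattering Matrix up to Similarity

A **cut** of a matrix $A$ is a partition of its index set into parts $X,Y$, each with at least two elements, such that both blocks $A[X,Y]$ and $A[Y,X]$ have rank at most one. We will use the following result ([Lo]; see also [CGGR]).

**Theorem 2 (Loewy).** *Let $A$ be an irreducible square matrix of order at least four over a field, and suppose that $A$ has no cut. Then every matrix with the same principal minors is diagonally similar to $A$ or to its transpose.*

We verify its hypotheses on the Hermitian matrix $M(\omega)=(M_{a-b}(\omega))_{a,b\in L}$. Regard $L$ as a graph in which $a$ and $b$ are adjacent when $a-b\in\Sigma$. This graph is connected, and it remains so when one vertex is removed. Indeed, nonparallel neighbors $l,l'$ of $0$ are joined through $l+l'$, and parallel ones are joined by way of a third neighbor.

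**Lemma 4.** *For all but countably many real unit vectors $\omega$, we have $M_l(\omega)\ne0$ for all $l\in\Sigma$, and $M(\omega)$ has no cut.*

Proof: We first claim that four distinct points $a,a',b,b'$ are collinear if
$$M_{a-b}M_{a'-b'}\equiv M_{a-b'}M_{a'-b}\not\equiv0\tag{11}$$
as functions of $\omega$.

For $l\in\Sigma$ let $z_l>0$ be the upper end of the support of $q_l$. By the standard asymptotics of Fourier–Laplace transforms ([H, §16.1]), $r^{-1}\log|\hat q_l(rs)|\to z_l|\operatorname{Re}s|$ in $L^1_{loc}(\mathbb C)$ as $r\to\infty$. The identity (11) extends to $\omega=(\cos\theta,\sin\theta)$ with complex $\theta$. Put $e^{i\theta}=r\zeta$ and identify $\mathbb R^2$ with $\mathbb C$. Then $2\,l\cdot\omega=r\bar l\zeta+l/(r\zeta)$, so
$$2r^{-1}\log|M_l|\to z_l\,|\operatorname{Re}(\bar l\zeta)|\quad\text{in }L^1_{loc}(\zeta\ne0).$$
Apply this to both sides of (11), and compare the lines on which the limits fail to be smooth. We obtain
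$$\{\mathbb R(a-b),\ \mathbb R(a'-b')\}=\{\mathbb R(a-b'),\ \mathbb R(a'-b)\}.$$
So either $a,a'$ both lie on the line through $b,b'$, or $b,b'$ both lie on the line through $a,a'$. This proves the claim.

Now discard the countably many $\omega$ at which an entry or a $2\times2$ minor of $M$ vanishes without vanishing identically. Suppose that $(X,Y)$ is a cut of $M(\omega)$. Let $X_0\subset X$ and $Y_0\subset Y$ be the vertices having a neighbor in the other part. Each of these sets has at least two points, since no vertex disconnects the graph.

Since the block has rank one, all entries of $M[X_0,Y_0]$ are nonzero and all its $2\times2$ minors vanish. By the claim, $X_0\cup Y_0$ lies on a line. Take $a\in X_0$, $b\in Y_0$, and $l\in\Sigma$ not parallel to that line. The points $a+l$ and $b+l$ are off the line, so $a+l\in X$ and $b+l\in Y$. But they are adjacent, so $a+l\in X_0$, a contradiction. ∎

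**Lemma 5.** *For $\omega$ as in Lemma 4, every finite subset of $L$ lies in a finite connected set $F$ such that $M(\omega)[F]$ has no cut.*

Proof: Enlarge the given set to a finite connected set $A$ with at least four points. Call a finite connected $F\supset A$ *good* if $M[F]$ has no cut in which each part contains at least two points of $A$. Good sets exist. Otherwise a diagonal subsequence of such cuts, along an exhaustion of $L$, would converge to a cut of $M$.

Let $F$ be a good set of least cardinality, and suppose that it has a cut $(X,Y)$. We may assume $|X\cap A|\le1$. Choose $a\in X$ with a neighbor in $Y$, taking the point of $X\cap A$ if there is one. This is possible because $A$ is connected. Every row of $M[X,Y]$ is a multiple of row $a$. Hence the smaller set $F'=Y\cup\{a\}\supset A$ is connected.

For the same reason, any cut $(X',Y')$ of $M[F']$ with $a\in X'$ gives a cut $(X'\cup X,Y')$ of $M[F]$ which divides $A$ in the same way. Thus $F'$ is good, contradicting minimality. ∎

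By a *closed path* we mean any sequence $a_0,a_1,\dots,a_r=a_0$ in $L$ with consecutive terms distinct. The product of a matrix $A$ along it is $\prod_iA_{a_ia_{i+1}}$.

**Lemma 6.** *At least one of the following holds.*

(A) *The products of $\tilde S^w$ and $S^w$ along every closed path are equal.*

(B) *The product of $\tilde S^w$ along every closed path equals the product of $S^w$ along the reversed path.*

Proof: Take $F$ from Lemma 5. The irreducibility of $M(\omega)[F]$ and the absence of cuts follow from the nonvanishing of finitely many off-diagonal entries and $2\times2$ minors of off-diagonal blocks. These remain nonzero for a nearby rational $\omega$. By (9), the same entries and minors of $S$ are nonzero in $\mathbb F$, and so those of $S^w$ are nonzero in $\mathbb F(w)$.

Lemma 3 and Theorem 2 now give (A) or (B) for the paths in $F$. Along an increasing exhaustion of $L$ by such sets, one alternative occurs infinitely often. ∎

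The signs $\eta_a$ cancel along a closed path. Therefore we may use $B$ in place of $S$ in these products.

## §5. Determination of the Permittivity

The limit (9) alone would allow the phase of $\hat q_l(s)$ to change with $s$, for instance by reflection of complex zeros. The terms of order $1/\sigma$ in (8) exclude this.

**Lemma 7.** *Suppose that two gratings have the same $\Sigma$, with $L$ of rank two, the same $M_0$, and the same products of $S$ along closed paths. Then, after a horizontal translation, $\tilde q-q$ depends only on $z$.*

Proof: By (9), $\tilde M$ and $M$ have the same products along closed paths. For $l\in\Sigma$ let $u_l=\hat{\tilde q}_l/\hat q_l$. This is an even meromorphic function. It has modulus one on a real interval, hence on the whole real axis, so it has no real zeros or poles.

We have $K_j^+-K_j^-=4M_{l-j}M_j$ when $p=q$. So if $M_l(\omega)\ne0$, (7) and (8) give
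$$\frac{B_{l+b,b}}{B_{l,0}}=1+\frac1\sigma\Big[(l\wedge\omega)(b\wedge\omega)\frac{\hat q_l'}{\hat q_l}(l\cdot\omega)-\sum_j\frac{\eta_{b+j}-\eta_j}2\,\frac{M_{l-j}M_j}{M_l}\Big]+o(1/\tau).\tag{12}$$
The sum is the same for both gratings. Indeed, $M_{l-j}M_j/M_l$ is either $M_0$ or the quotient $M_{l-j}M_jM_{-l}/(M_lM_{-l})$ of products along closed paths.

Let $l,l'\in\Sigma$ be nonparallel. The quantity
$$\frac{B_{l+l',l}\,B_{l,0}}{B_{l+l',l'}\,B_{l',0}}$$
is also the same for both gratings. To see this, multiply its numerator and denominator by $B_{0,l'}B_{l',l+l'}$, which closes both paths. Expanding it by (12) and comparing the terms of order $1/\sigma$, we get
$$\frac{u_l'}{u_l}(l\cdot\omega)=\frac{u_{l'}'}{u_{l'}}(l'\cdot\omega).\tag{13}$$
This holds for all but finitely many rational $\omega$. It is therefore an identity of meromorphic functions of $\theta\in\mathbb C$, with $\omega=(\cos\theta,\sin\theta)$.

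Suppose that $u_l$ has a zero or pole, and write it as $l\cdot\omega(\theta_0)$. Then $\theta_0$ is not real, so $l\cdot\omega'(\theta_0)$ and $l'\cdot\omega'(\theta_0)$ are nonzero. Let $\rho\ne0$ be the residue of (13) at $\theta_0$. The numbers $\rho\,l\cdot\omega'(\theta_0)$ and $\rho\,l'\cdot\omega'(\theta_0)$ are the orders of $u_l$ and $u_{l'}$, so they are integers. Thus $\rho\,\omega'(\theta_0)$ is a nonzero real vector. Since $\omega'\cdot\omega'=1$, the number $\rho$ is real. Then $\omega'(\theta_0)$ and $\theta_0$ are real, a contradiction.

So $u_l$ has no zeros or poles. It is a quotient of entire functions of exponential type, and Hadamard's theorem gives $u_l=e^{c_1s+c_2}$. As $u_l$ is even, it is a constant of modulus one, and $\tilde q_l=u_lq_l$.

Finally, the closed path identities give $u_{l_1}\cdots u_{l_r}=1$ whenever $l_i\in\Sigma$ and $\sum l_i=0$. Hence $l\mapsto u_l$ extends to a character $e^{il\cdot y_0}$ of $L$. ∎

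We now use the cross-polarized data. Let
$$p=\omega\wedge\nabla_y\nu,\qquad V_l=\hat p_l(l\cdot\omega)=i(\omega\wedge l)\,\hat\nu_l(l\cdot\omega).$$
At $\alpha=\sigma\omega$ we have $-2\eta_0\eta_b\,n_b/\sigma=B_{0b}(p)\to V_{-b}$.

**Lemma 8.** *Alternative (B) is impossible.*

Proof: Assume (B). Setting $w=0$, we may apply Lemma 7 to $\gamma^\vee$ and $\tilde\gamma$. After a translation, $\tilde q=q^\vee+f(z)$, so $\tilde M_l=M_{-l}$.

Let $a,b$ be distinct points of $L\setminus\{0\}$, and join them in the graph without passing through $0$. Take the coefficient of $w$ in (B) for the closed path $0,a,\dots,b,0$. Divide by $\sigma$ and let $\tau\to\infty$. The factors coming from the part between $a$ and $b$ are the same on both sides and are not identically zero. Cancelling them, we get
$$\tilde V_{-a}M_{-b}=V_{-b}M_a$$
identically in $\omega$.

For $a\in\Sigma$ the choice $b=-a$ gives $\tilde V_{-a}=V_a$. Taking exactly one of $a,b$ in $\Sigma$ shows that $\tilde V_l=V_l=0$ for $l\notin\Sigma$. The factor $\omega\wedge l$ is odd in $l$, so $\tilde\nu_{-l}=-\nu_l$ for all $l\ne0$. In other words,
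$$\tilde\nu+\nu^\vee=v(z)>0.$$

Applying $\Delta$ gives $v''=\tilde qv-f(v-\tilde\nu)$. Hence $\tilde q=r_1(z)+r_2(z)\tilde\nu$ with smooth $r_1,r_2$, and
$$\Delta\tilde\nu=r_1(z)\tilde\nu+r_2(z)\tilde\nu^2.$$
The horizontal derivatives of $\tilde\nu$ therefore solve $\Delta u=(r_1+2r_2\tilde\nu)u$ and vanish for $z>T$. By unique continuation they vanish everywhere. This contradicts $\Sigma\ne\emptyset$. ∎

Thus (A) holds. By Lemma 7 we may translate $\tilde\epsilon$ so that $\tilde q=q+f(z)$. Extend $f$ evenly and put $\Phi(z)=\int_0^zf$. Since $\tilde M_0=M_0$, we have $\Phi(\pm T)=0$.

**Lemma 9.** *The difference $\tilde\nu-\nu$ depends only on $z$, and $\Phi=0$ on $P$.*

Proof: Let $l=a-b\ne0$ in (8). For either sign $\eta$, adding $f$ to $q$ changes only $K_0^\eta$, and by the amount
$$\int_{-T}^Tp_l(z)\,\Phi(z)\,e^{(l\cdot\omega)z}\,dz.\tag{14}$$
Adding $f$ to $p$ changes only $K_l^\eta$, by $-\int q_l\Phi\,e^{(l\cdot\omega)z}dz$. When $p=q$ the two changes cancel. Therefore
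$$\tilde B_{ab}=B_{ab}+o(1/\tau)\qquad(a\ne b).$$

Let $b\in L\setminus\{0\}$. Close the step from $0$ to $b$ by a simple path in the graph from $b$ to $0$. For all but finitely many rational $\omega$, the product of $M$ along the latter path is nonzero. The coefficient of $w$ in (A) then gives
$$\tilde B_{0b}(\tilde p)=B_{0b}(p)+o(1/\tau),$$
where again $p=\omega\wedge\nabla_y\nu$ and $\tilde p=\omega\wedge\nabla_y\tilde\nu$.

With $l=-b$, the leading terms give $\tilde V_l=V_l$. Hence $\tilde\nu_l=\nu_l$ for all $l\ne0$, and $\tilde p=p$. The terms of order $1/\sigma$ now say that (14) vanishes. This holds for a dense set of $\omega$, so $\nu_l\Phi=0$ for every $l\ne0$. ∎

**Proof of Theorem 1.** Put $v(z)=\tilde\nu-\nu$. Then $v''=qv+f\tilde\nu$, and $f=\Phi'=0$ on $\overline P$.

*The patterned heights.* Let $I=(z_1,z_2)$ be a component of the interior of $\overline P$. On $I$ we have $v''=q(y,z)v$ for every $y$. If $v\not\equiv0$ on $I$, its zeros there are isolated, so $q$ is independent of $y$ on $I$. Then $\nu_l''=(|l|^2+q)\nu_l$ on $I$.

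Every neighborhood of $z_2$ contains an interval disjoint from $P$, so $\nu_l$ vanishes to infinite order at $z_2$ when $l\ne0$. Hence $\nu_l=0$ on $I$ for all $l\ne0$. This is impossible, because $I$ meets $P$. We conclude that $v=0$ on $P$, and that $v$ vanishes to infinite order on $\overline P$.

*The heights above the pattern.* Suppose $z_0<T$. Take real $\alpha\notin\Gamma^*$ with $\kappa=|\alpha|$ large, and all $\kappa_a>0$. Let $\psi$ be as in §2 and $\phi=\psi/\nu$. The energy identity on $0<z<z_0$ shows that $\sum_a\phi_a'\overline{\phi_a}\ge0$ at $z_0$. The modes with $a\ne0$ are uncoupled and decay in $z>z_0$, so for them $\phi_a'\overline{\phi_a}\le0$ at $z_0$. Hence $\phi_0'\overline{\phi_0}\ge0$ there.

The specular mode $u$ of $\psi$ solves $u''=(\kappa^2+q)u$ on $(z_0,T)$. Let $Y_1,Y_2$ be the solutions with Cauchy data $(0,1)$ and $(1,\nu'/\nu)$ at $z_0$. We have just shown that, up to a constant factor, $u$ is a combination of $Y_1$ and $Y_2$ with nonnegative coefficients. Their Wronskian has modulus one, so
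$$\Big|\frac{u'}u(T)-\frac{Y_1'}{Y_1}(T)\Big|\le\frac1{Y_1(T)Y_2(T)}=O\big(\kappa e^{-2\kappa(T-z_0)}\big).$$

The same estimate holds for $\tilde u$, and $\tilde u=u$ for $z\ge T$ because $\tilde t=t$. Thus the Weyl functions at $T$ of $q$ and $\tilde q$ on $(z_0,T)$ differ by $O(\kappa e^{-2\kappa(T-z_0)})$. The local Borg–Marchenko theorem [S] states that two real potentials agree up to distance $A$ from the endpoint, for $A$ less than the length of the interval, if their Weyl functions at $-\kappa^2$ differ by $O(e^{-2A\kappa})$ as $\kappa\to+\infty$. Hence $f=0$ on $(z_0,T)$, and $v=0$ there.

*The constant films.* Let $(z_1,z_2)$ be a buried film. Since $\Phi$ vanishes at both ends, $q$ and $\tilde q$ have the same integral over it. Also
$$\int_{z_1}^{z_2}q\,dz=\Big[\frac{\nu'}\nu\Big]_{z_1}^{z_2}+\int_{z_1}^{z_2}\Big(\frac{\nu'}\nu\Big)^2dz,$$
and likewise for $\tilde q$. Suppose that $\nu$ is constant on the film. Then $\tilde\nu'$ vanishes at both ends, because $v$ is flat on $\overline P$ or, at $z_1=0$, by hypothesis. Thus $\int(\tilde\nu'/\tilde\nu)^2dz=0$, and $v(z_2)=0$ gives $\tilde\nu=\nu$ on the film. ∎

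**Proof of Corollary 1.** Let $(E,H)$ and $(\mathcal E,\mathcal H)$ solve (1) with quasimomenta $\alpha$ and $-\alpha$. The field $E\times\mathcal H-\mathcal E\times H$ is periodic and divergence free, and its vertical component vanishes on $z=0$. So its flux through a horizontal period cell in $z>T$ is zero. The modes with horizontal wave vectors $\pm\xi$ contribute to that flux a fixed multiple of
$$|\xi|^{-2}\big[(E_3'\mathcal E_3-E_3\mathcal E_3')-(H_3'\mathcal H_3-H_3\mathcal H_3')\big].$$
This vanishes for all modes but the specular one. It follows that
$$J(k,-\alpha)=\begin{pmatrix}J_{11}&-J_{21}\\-J_{12}&J_{22}\end{pmatrix}(k,\alpha).$$

The left side is the Jones matrix of $\epsilon^\vee$ at $(k,\alpha)$. So if $J_{12}=-J_{21}$ on an open set, Theorem 1 applies to $\epsilon$ and $\epsilon^\vee$. It gives $\gamma(y_0-y,z)=\gamma(y,z)$ for $z\in P$, and at all other heights this identity is trivial. ∎

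The last formula also shows that the cross-polarized data cannot be omitted from Theorem 1: the ratio $J_{11}/J_{22}$ never distinguishes a grating from its half-turn.
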